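\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}

\begin{document}

\title{Polynomial and rational hulls of tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

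\begin{abstract}
Bochner's theorem identifies the envelope of holomorphy of a tube $A+i\Rn$ when the base $A$ is open and connected. We study the polynomial and rational hulls of the tube when one of these hypotheses is dropped. If $A$ is any compact connected set, both hulls contain the relative interior of the convex hull of the tube, with an estimate that does not depend on the shape of $A$; boundary points can be missed. This settles a question of Drinovec Drnov\v{s}ek and Forstneri\v{c}. If $A$ is any open set, we compute both hulls exactly. In particular, a union of disjoint convex tube domains is Runge if and only if the bases can be separated successively by hyperplanes, and it is rationally convex if and only if they can be separated successively by power diagrams.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

Polynomial and rational hulls govern approximation in several complex variables, but there are few classes of sets for which they can be computed. A natural class to consider is that of the tubes
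\[
T(A)=A+i\Rn\subset\Cn,\qquad A\subset\Rn .
\]
By the polynomial hull $\widehat W$, or the rational hull $h_r(W)$, of a noncompact set $W$ we mean the union of the corresponding hulls of its compact subsets (see Section~\ref{sec_back}). If $A$ is open and connected, Bochner's tube theorem~\cite{Bo38} shows that both hulls of $T(A)$ equal $T(\conv A)$. There are local versions of this theorem, see Komatsu~\cite{Ko72} and Jarnicki--Pflug~\cite{JaPf22}, and versions in which $A$ is a connected submanifold, see Kazlow~\cite{Ka79} and Boivin--Dwilewicz~\cite{BoDw98}.

In this paper we treat arbitrary compact connected bases and arbitrary open bases. For a compact connected set $K$, Drinovec Drnov\v{s}ek and Forstneri\v{c} asked in \cite[Section~7]{DrFo16} whether the polynomial hull of $T(K)$ is its convex hull. They proved a version of this statement in terms of positive currents that are not required to have compact support \cite[Theorem~7.2]{DrFo16}. The difficulty is that one produces analytic disks from loops near $K$ by harmonic conjugation, an operation that is bounded in $L^2$ but not in the uniform norm. When $K$ is irregular, nothing keeps these disks in a fixed compact set. Our first result supplies a uniform bound. Here $\bar B_r$ is the closed ball of radius $r$ about the origin of $\Rn$.

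\begin{theorem}\label{thm_cont}
There is a constant $C$, depending only on $n$, with the following property. Let $K\subset\Rn$ be a compact connected set of diameter $d>0$, and let $p\in\conv K$ be at distance $\delta>0$ from the relative boundary of $\conv K$. Then $p$ belongs to every pseudoconvex open set that contains
\[
K+i\bar B_r,\qquad r=C\,d\log(d/\delta).
\]
In particular, $T(\relint\conv K)\subset h_r(T(K))\subset\widehat{T(K)}\subset T(\conv K)$.
\end{theorem}

Thus the closure of $\widehat{T(K)}$ is always the convex hull of $T(K)$. The closure cannot be omitted and the logarithm cannot be improved, even for a union of two segments; see the remark at the end of Section~\ref{sec_cont}. We note that $K$ need not contain any arc.

We next turn to disconnected bases. This is an instance of an old problem: to decide when a union of disjoint convex sets is polynomially convex. Kallin~\cite{Ka65} proved that the union of three disjoint closed balls is polynomially convex, and that the union of three disjoint polydisks in $\C^3$ need not be; see also Backlund--F\"allstr\"om~\cite{BaFa96}. No characterization is known in general, as pointed out by Gorai~\cite{Go19}. Polynomial hulls of disconnected tubes were studied by Rosay~\cite{Ro89}, to whom an example of Kallin's type in $\C^2$ is due. (We know \cite{Ro89} only at second hand, and claim no novelty for the existence of disconnected tubes with nontrivial hulls.) We show that for tube domains the problem has a complete answer in terms of real convex geometry.

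A hyperplane {\em splits} a set $A\subset\Rn$ if it misses $A$ and has points of $A$ on both sides. A nonempty compact set is {\em nonseparable} if no hyperplane splits it or, equivalently, if its image under every linear function is an interval. This notion goes back to Goodman--Goodman~\cite{GoGo45} and Hadwiger~\cite{Ha47}.

\begin{theorem}\label{thm_poly}
For every open set $\Omega\subset\Rn$,
\[
\widehat{T(\Omega)}=\bigcup\big\{T(\conv K):\ K\subset\Omega\ \text{is compact and nonseparable}\big\}.
\]
\end{theorem}

For the rational hull, hyperplanes have to be replaced by power diagrams (see~\cite{Au87}). The {\em power diagram} of finitely many distinct real affine functions $\ell_1,\dots,\ell_m$ on $\Rn$ is the collection of open convex cells
\[
C_j=\{x\in\Rn:\ \ell_j(x)>\ell_k(x)\ \text{for all}\ k\neq j\}.
\]
It {\em splits} $A$ if $A$ lies in the union of the cells and meets at least two of them. Splitting by a hyperplane is the case $m=2$. We call a nonempty compact set {\em strongly nonseparable} if no power diagram splits it.

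\begin{theorem}\label{thm_rat}
For every open set $\Omega\subset\Rn$,
\[
h_r(T(\Omega))=\bigcup\big\{T(\conv K):\ K\subset\Omega\ \text{is compact and strongly nonseparable}\big\}.
\]
\end{theorem}

The two proofs share a continuation result, Proposition~\ref{prop_bend}, which is obtained by bending long analytic strips. For Theorem~\ref{thm_rat} we use it to turn a sequence of hypersurfaces that avoid larger and larger parts of the tube into a translation invariant current. The potential of this current is a convex function, which plays the part that the Ronkin function plays for amoebas (see~\cite{PaRu04}). The theorems give the following approximation criteria.

\begin{cor}\label{cor_runge}
Let $\Omega\subset\Rn$ be the union of a family of pairwise disjoint nonempty open convex sets.
\begin{enumerate}
\item Polynomials are dense in $\mathcal O(T(\Omega))$ if and only if the union of every finite subfamily with at least two members is split by a hyperplane.
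\item Every $f\in\mathcal O(T(\Omega))$ is, on each compact $X\subset T(\Omega)$, a uniform limit of rational functions with no poles on $X$ if and only if the union of every finite subfamily with at least two members is split by a power diagram.
\end{enumerate}
\end{cor}

The condition in (2) is close to the recursive regularity of subdivisions studied by Jaume and Rote~\cite{JaRo16}. It holds for every family of disjoint round balls, whereas the condition in (1) does not. This has the following consequence, to be compared with Kallin's theorem (the case $R=1$) and with Nemirovski's theorem~\cite{Ne08} that finite disjoint unions of closed balls are rationally convex.

\begin{cor}\label{cor_ell}
Let $a_1,a_2,a_3\in\R^2$ be the vertices of an equilateral triangle of side $s$, where $2<s<4/\sqrt3$. The union of the three disjoint ellipsoids
\[
\{x+iy\in\C^2:\ |x-a_j|^2+R^{-2}|y|^2\leq 1\},\qquad j=1,2,3,
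\]
is rationally convex for every $R>0$, and is not polynomially convex when $R$ is large.
\end{cor}

\section{Background material}\label{sec_back}

This section fixes the notation and collects the standard facts that we need.

\begin{itemize}
\item $z=x+iy$ denotes a point of $\Cn$, with $x,y\in\Rn$, and $x\cdot y$ is the real scalar product.
\item $B_r$ and $\bar B_r$ are the open and closed balls of radius $r$ about the origin of $\Rn$, and $\D$ is the unit disk in $\C$.
\item $[a,b]$ is the segment with endpoints $a,b\in\Rn$; we allow $a=b$.
\item A real affine function on $\Rn$ is extended to $\Cn$ as a complex affine function.
\item A path and its image are denoted by the same letter.
\end{itemize}

Pseudoconvex open sets are not assumed to be connected; we refer to \cite[Chapter~II]{Ho90} for their basic properties. To a compact set $X\subset\Cn$ we attach three hulls:
\begin{align*}
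\widehat X&=\{z:\ |P(z)|\leq\textstyle\max_X|P|\ \text{for every polynomial}\ P\},\\
h_r(X)&=\{z:\ \text{every polynomial that vanishes at $z$ has a zero on}\ X\},\\
\wt X&=\{z:\ \text{every pseudoconvex open set containing $X$ contains}\ z\}.
\end{align*}
They satisfy $X\subset\wt X\subset h_r(X)\subset\widehat X\subset\conv X$. Each of them commutes with translations and is an intersection of pseudoconvex open sets. By the Oka--Weil theorem, a function holomorphic near $\widehat X$ is a uniform limit on $X$ of polynomials, and a function holomorphic near $h_r(X)$ is a uniform limit on $X$ of rational functions with no poles on $X$ (see~\cite{St07}).

For an arbitrary set $W$, each hull is defined as the union of the hulls of the compact subsets of $W$. {\em If $W$ is open, then each of its three hulls is open and pseudoconvex, and every compact subset of the hull lies in the hull of a compact subset of $W$.} Indeed, exhaust $W$ by compact sets with $X_k\subset\operatorname{int}X_{k+1}$. Small translations show that the hull of $X_k$ lies in the interior of the hull of $X_{k+1}$. These interiors are pseudoconvex, and so is their increasing union.

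The plurisubharmonicity of $-\log\dist(\cdot,\partial G)$ on a pseudoconvex open set $G$ gives the continuity principle. {\em Let $Q\subset\C$ be a closed disk or rectangle, and let $f_s:Q\to\Cn$, $0\leq s\leq1$, be a continuous family of continuous maps that are holomorphic in the interior. If $f_0(Q)\subset G$ and $f_s(\partial Q)\subset G$ for all $s$, then $f_1(Q)\subset G$.} We use Bochner's theorem in the following form, which is also contained in Theorem~\ref{thm_cont}. {\em If $V\subset\Rn$ is open and connected, then every pseudoconvex open set containing $T(V)$ contains $T(\conv V)$.}

The upper bounds for the hulls will come from the next lemma.

\begin{lemma}\label{lem_split}
Let $C_1,\dots,C_m$ be the cells of a power diagram, let $X_j\subset T(C_j)$ be compact, and let $X=X_1\cup\dots\cup X_m$. Then $h_r(X)=\bigcup_jh_r(X_j)$. If $m=2$, then also $\widehat X=\widehat X_1\cup\widehat X_2$.
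\end{lemma}

\begin{proof}
The second assertion is Kallin's lemma \cite[Theorem~1.6.19]{St07} for the polynomial $\ell_1-\ell_2$. For the first, let $z\notin\bigcup_jh_r(X_j)$, and choose polynomials $P_j$ that vanish at $z$ and have no zeros on $X_j$. The entire functions $F_k=\sum_jP_je^{k\ell_j}$ vanish at $z$, and $F_ke^{-k\ell_j}\to P_j$ uniformly on $X_j$ as $k\to\infty$. So, for large $k$, $F_k$ has no zeros on $X$. Neither does its Taylor polynomial at $z$ of sufficiently high degree, and hence $z\notin h_r(X)$.
\end{proof}

Nonseparability will be used through the following observation.

\begin{lemma}\label{lem_chords}
Let $K$ be nonseparable, $U=K+B_\delta$ with $\delta>0$, and $\eta\in\Rn\setminus\{0\}$. The union $V_\eta(U)$ of the segments $[a,b]$ with $a,b\in U$ and $(b-a)\cdot\eta=0$ is a connected open set containing $U$.
\end{lemma}

\begin{proof}
The set $V_\eta(U)$ is open because small translates of such a segment are again of this kind. The function $x\mapsto x\cdot\eta$ maps $V_\eta(U)$ onto an interval, with connected fibres. The images of distinct components would therefore be disjoint open sets covering this interval, so there is only one component.
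\end{proof}

\section{Proof of Theorem~\ref{thm_cont}}\label{sec_cont}

For a compact set $K\subset\Rn$ and $r\geq0$, let $H_r(K)$ be the set of points of $\Rn$ that belong to every pseudoconvex open set containing $K+i\bar B_r$. Then $K\subset H_r(K)\subset\conv K$, and $H_r(K)$ increases with $K$ and with $r$. A similarity $\Lambda$ of ratio $\lambda$ maps $H_r(K)$ onto $H_{\lambda r}(\Lambda K)$. We need three more properties.

\begin{enumerate}
\item[(H1)] If $K'\subset H_r(K)$ is compact, then $H_s(K')\subset H_{r+s}(K)$.
\item[(H2)] If $K$ lies in an affine subspace of $\Rn$, then $H_r(K)$ contains the corresponding set formed within that subspace.
\item[(H3)] If $K_\nu\subset K+\bar B_{1/\nu}$ are compact, $x_\nu\in H_r(K_\nu)$ and $x_\nu\to x$, then $x\in H_r(K)$.
\end{enumerate}

For (H1), translations show that a pseudoconvex open set containing $K+i\bar B_{r+s}$ contains $K'+i\bar B_s$. Property (H2) holds because complex affine slices of pseudoconvex sets are pseudoconvex. For (H3), let $G\supset K+i\bar B_r$ be pseudoconvex. For small $\eps>0$, the pseudoconvex set $\{z\in G:\dist(z,\partial G)>\eps\}$ contains $K_\nu+i\bar B_r$, and therefore $x_\nu$, for all large $\nu$. Hence $x\in G$.

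We start with Lipschitz paths, for which the usual disks built by harmonic conjugation (compare \cite{BoDw98,DrFo16}) are sufficient.

\begin{lemma}\label{lem_lip}
Let $\gamma:[0,1]\to\Rn$ be $L$-Lipschitz, and put $\bar\gamma=\int_0^1\gamma(t)\,dt$.
\begin{enumerate}
\item[(a)] For $0<\eps\leq1$, the convex set $(1-\eps)\conv\gamma+\eps\bar\gamma$ lies in $H_{L\log(2/\eps)}(\gamma)$.
\item[(b)] The segments $[\gamma(0),\bar\gamma]$ and $[\bar\gamma,\gamma(1)]$ lie in $H_L(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conjugate function $g^*$ of a $2\pi$-periodic Lipschitz map $g:\R\to\Rn$ is continuous, and it satisfies
\begin{equation}\label{eq_conj}
|g^*(t)|\leq\frac1\pi\int_0^\pi|g(t-u)-g(t+u)|\,\frac{du}{u}.
\end{equation}
Let $\phi:\R\to[0,1]$ be $2\pi$-periodic and Lipschitz. For $0\leq s\leq1$, put $g_s=\gamma(s\phi)$, and let $f_s$ be the analytic disk with boundary values $g_s+ig_s^*$. The maps $g_s$ are uniformly Lipschitz and depend continuously on $s$ in the uniform norm, so \eqref{eq_conj} shows that the family $f_s$ is continuous. Since $f_0\equiv\gamma(0)$, the continuity principle gives
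\begin{equation}\label{eq_mean}
f_1(0)=\frac1{2\pi}\int_{-\pi}^{\pi}\gamma(\phi(t))\,dt\in H_r(\gamma)\qquad\text{if}\ |g_s^*|\leq r\ \text{for all}\ s.
\end{equation}

(a) A point of the given set equals $\int\gamma\,d\mu$ for a probability measure $\mu\geq\eps\,dt$ on $[0,1]$. Such a measure is the image of Lebesgue measure under a nondecreasing $(1/\eps)$-Lipschitz function $\psi:[0,1]\to[0,1]$. Take $\phi(t)=\psi(|t|/\pi)$ for $|t|\leq\pi$. The mean in \eqref{eq_mean} is $\int\gamma\,d\mu$, and
\[
|g_s^*|\leq\frac L\pi\int_0^\pi\min\Big(\frac{2u}{\pi\eps},1\Big)\frac{du}u=\frac L\pi\Big(1+\log\frac2\eps\Big)\leq L\log\frac2\eps .
\]

(b) For $0<\theta\leq1$, take $\phi(t)=\max(0,1-|t|/(\pi\theta))$ for $|t|\leq\pi$. The mean in \eqref{eq_mean} is $(1-\theta)\gamma(0)+\theta\bar\gamma$. As $g_s$ is $L/(\pi\theta)$-Lipschitz, the range $u\leq\pi\theta$ contributes at most $2L$ to the integral in \eqref{eq_conj}. The remaining range contributes at most
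\[
\frac1{\pi\theta}\int_{-\pi}^{\pi}|g_s(t)-\gamma(0)|\,dt\leq L .
\]
Thus $|g_s^*|\leq3L/\pi\leq L$. The second segment is obtained by reversing $\gamma$.
\end{proof}

The main step is to replace the length by the diameter in part (b).

\begin{Prop}\label{prop_two}
There is a constant $C_n$ such that, for every compact connected set $K\subset\Rn$ of diameter at most $d$ and all $a,b\in K$, there is a point $c$ with $[a,c]\cup[c,b]\subset H_{C_nd}(K)$.
\end{Prop}

\begin{proof}
We use induction on $n$, starting with $C_1=0$. The idea is that a path that crosses a slab many times can be traded, at a bounded cost, for a path in the middle hyperplane of the slab. The slabs are removed one at a time, much as letters are in the construction of factorization forests~\cite{Si90}.

Let $n\geq2$. Call a path $\sigma$ from $a$ to $b$ {\em $r$-reducible} if $[a,c]\cup[c,b]\subset H_r(\sigma)$ for some $c$. By Lemma~\ref{lem_lip}(b), a path of length at most $L$ is $L$-reducible. Fix $N$, and call a number $A$ {\em admissible} if every polygonal path $\gamma$ with at most $N$ edges is $(A\diam\gamma)$-reducible. In particular, $N$ is admissible. Put
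\[
M=4n^2,\qquad c_1=16\log(32n),\qquad c_2=c_1+C_{n-1}+6 .
\]
We will show that
\begin{equation}\label{eq_adm}
\text{if $A$ is admissible, then so is $A/2+Mc_2$.}
\end{equation}

Let $\gamma$ be a nonconstant polygonal path with at most $N$ edges. We may assume that $\diam\gamma=1$ and $\gamma\subset[0,1]^n$. All the points constructed below lie in $\conv\gamma$, so the distance between any two of them is at most $1$. Let $S_1,\dots,S_M$ be the slabs
\[
\Big\{x:\ \frac{j-1}{4n}\leq x_l\leq\frac j{4n}\Big\},\qquad1\leq j\leq4n,\quad1\leq l\leq n .
\]
A path {\em crosses} a slab if it meets both of its boundary hyperplanes. The case $k=M$ of the following claim gives \eqref{eq_adm}.

\smallskip
\noindent{\em Claim. For $0\leq k\leq M$, every subpath of $\gamma$ that crosses none of $S_{k+1},\dots,S_M$ is $(A/2+kc_2)$-reducible.}
\smallskip

If a subpath crosses no slab, each coordinate varies along it by at most $1/(2n)$. It then has diameter at most $1/2$, and it has at most $N$ edges. This proves the claim for $k=0$.

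Assume the claim for $k-1$, and put $r=A/2+(k-1)c_2$. Let $\sigma$ be a subpath, from $a$ to $b$, that crosses none of $S_{k+1},\dots,S_M$. We may assume that it crosses $S_k$. Write $S_k=\{0\leq\lambda\leq1\}$, where $\lambda$ is affine and $|\nabla\lambda|=4n$. Let $t_1$ be the first time at which $\sigma$ meets one of the hyperplanes $\{\lambda=0\}$, $\{\lambda=1\}$. Given $t_j$, let $t_{j+1}$ be the first later time at which $\sigma$ meets the other hyperplane. This produces finitely many times $t_1<\dots<t_q$, $q\geq2$, and $\lambda$ takes the values $0$ and $1$ alternately at the points $p_j=\sigma(t_j)$.

The part of $\sigma$ up to $t_1$ and the part from $t_q$ on do not cross $S_k$. The part between $t_j$ and $t_{j+1}$ is the union of two subpaths that do not cross $S_k$: cut it strictly between $t_{j+1}$ and its last visit to the hyperplane containing $p_j$. All these subpaths are $r$-reducible, by the claim for $k-1$. Replacing each of them by two segments, we obtain a $4$-Lipschitz path
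\[
\beta:[0,q+1]\to H_r(\sigma),\qquad\beta(0)=a,\quad\beta(j)=p_j\ \ (1\leq j\leq q),\quad\beta(q+1)=b .
\]
Extend $\beta$ to $\R$ by $a$ on the left and by $b$ on the right. Let $\eps=1/(16n)$, and for $0\leq t\leq q+1$ put
\[
\bar\beta(t)=\frac14\int_{t-2}^{t+2}\beta(\tau)\,d\tau,\qquad E_t=(1-\eps)\conv\beta([t-2,t+2])+\eps\bar\beta(t).
\]
The set $E_t$ is convex and contains $\bar\beta(t)$. Lemma~\ref{lem_lip}, with $L=16$, shows that $H_{c_1}(\beta)$ contains every $E_t$, as well as the segments $[a,\bar\beta(0)]$ and $[\bar\beta(q+1),b]$.

For $\iota=0,1$, let $u_\iota$ be the piecewise linear path that takes the value $p_j$ at each time $j$ with $\lambda(p_j)=\iota$, is affine between consecutive such times, and is constant before the first and after the last. These times are spaced by $2$, the first is at most $2$, and the last is at least $q-1$. Therefore
\[
\lambda(u_\iota(t))=\iota,\qquad u_\iota(t)\in\conv\beta([t-2,t+2]),\qquad0\leq t\leq q+1 .
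\]
Since $|\lambda|\leq4n$ on $\conv\gamma$, the number $s(t)=\big(\tfrac12-\eps\lambda(\bar\beta(t))\big)/(1-\eps)$ lies in $[0,1]$. Hence
\[
w(t)=(1-\eps)\big((1-s(t))u_0(t)+s(t)u_1(t)\big)+\eps\bar\beta(t)
\]
belongs to $E_t$, and $w$ is a continuous path in the hyperplane $\{\lambda=1/2\}$. By the proposition in dimension $n-1$ and (H2), there is a point $c$ with $[w(0),c]\cup[c,w(q+1)]\subset H_{C_{n-1}}(w)$. It follows from (H1) that the polygonal path with vertices
\[
a,\quad\bar\beta(0),\quad w(0),\quad c,\quad w(q+1),\quad\bar\beta(q+1),\quad b
\]
lies in $H_{r+c_1+C_{n-1}}(\sigma)$. Its length is at most $6$, so it is $6$-reducible. By (H1) again, $\sigma$ is $(r+c_2)$-reducible. This proves the claim, and with it \eqref{eq_adm}.

Iterating \eqref{eq_adm}, we find that $C_n=2Mc_2+1$ is admissible. This number does not depend on $N$. Now let $K$, $a$, $b$ be as in the statement. Since $K$ is connected, there are polygonal paths $\gamma_\nu$ from $a$ to $b$ with vertices in $K$ and edges of length at most $1/\nu$. Choose $c_\nu\in\conv K$ with $[a,c_\nu]\cup[c_\nu,b]\subset H_{C_nd}(\gamma_\nu)$. By (H3), any limit point $c$ of this sequence has the required property.
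\end{proof}

\noindent{\em Proof of Theorem~\ref{thm_cont}.}
By (H2), we may assume that $K$ affinely spans $\Rn$. Let $e_1,\dots,e_n$ be the standard basis. By Carath\'eodory's theorem, each of the points $p\pm\delta e_j$ is a convex combination of $n+1$ points of $K$. So there are at most $2n(n+1)$ points of $K$ whose convex hull contains $p+\bar B_{\delta/\sqrt n}$. Proposition~\ref{prop_two} joins them by a polygonal path $\gamma\subset H_{C_nd}(K)$ of length at most $L=4n(n+1)d$, which we parametrize on $[0,1]$ with constant speed. Let $\eps=\delta/(2d\sqrt n)$ and
\[
p'=p+\frac{\eps}{1-\eps}(p-\bar\gamma).
\]
Then $|p'-p|\leq2\eps d=\delta/\sqrt n$, so $p'\in\conv\gamma$, and $p=(1-\eps)p'+\eps\bar\gamma$. Lemma~\ref{lem_lip}(a) and (H1) give $p\in H_r(K)$ with
\[
r=C_nd+4n(n+1)\,d\log(4d\sqrt n/\delta).
\]
As $d\geq2\delta$, this is at most $Cd\log(d/\delta)$. The last assertion follows from the inclusions between the hulls and their invariance under $i\Rn$.
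\qed

\begin{rmk}
Let $K=\{(s,|s|):|s|\leq1\}\subset\R^2$, and let
\[
F(z)=\cos\frac{\pi z_1}2+\frac\pi2\cosh\Big(\frac{\pi r}2\Big)(z_2-1).
\]
Since $0\leq\cos(\pi s/2)\leq\frac\pi2(1-|s|)$ for $|s|\leq1$, we have $\rea F\leq0$ on $K+i\bar B_r$, and hence on its polynomial hull. If this hull contains the point $(0,1-\delta)$, then $\delta\cosh(\pi r/2)\geq2/\pi$. So $r$ must grow like $\log(1/\delta)$ as $\delta\to0$, and the point $(0,1)\in\conv K$ does not belong to $\widehat{T(K)}$.
\end{rmk}

\section{Proof of Theorem~\ref{thm_poly}}\label{sec_poly}

A union of disjoint convex tube domains is pseudoconvex. The next result shows that, if the base is nonseparable, adding a suitable bounded set forces continuation to the whole convex hull.

\begin{Prop}\label{prop_bend}
Let $K\subset\Rn$ be nonseparable, $\delta>0$, $U=K+B_\delta$ and $D=\conv U$. There is an open set $Z$ with $\conv K\subset Z\Subset T(D)$ such that every pseudoconvex open set containing $T(U)\cup Z$ contains $T(D)$.
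\end{Prop}

\begin{proof}
Put $U'=K+B_{\delta/4}$ and $D'=\conv K+B_{\delta/2}$. For a unit vector $\eta\in\Rn$, let
\[
W_\eta=T(U)\cup\{x+iy:\ x\in D',\ y\cdot\eta<-1\}.
\]
We first show that
\begin{equation}\label{eq_half}
T(D)\subset\wt{W_\eta}.
\end{equation}
Take $a,b\in U'$ with $(b-a)\cdot\eta=0$, and take $t\in[0,1]$ and $y\in\Rn$. On the rectangle $Q=\{\zeta=s+i\tau:0\leq s\leq1,\ |\tau|\leq L\}$, consider the map
\[
f(\zeta)=a+\zeta(b-a)+iy+\frac{i\delta}{8L}(\zeta-t)^2\eta .
\]
We have
\[
\rea f=a+s(b-a)-\frac{\delta}{4L}(s-t)\tau\,\eta,\qquad\ima f\cdot\eta=y\cdot\eta+\frac\delta{8L}\big((s-t)^2-\tau^2\big).
\]
The last term of $\rea f$ has length at most $\delta/4$. Hence $f(Q)\subset T(D')$, and the sides $s=0$, $s=1$ are mapped into $T(U)$. If $L$ is large, then $\ima f\cdot\eta<-1$ on the sides $\tau=\pm L$. Thus $f-i\kappa\eta$ maps $\partial Q$ into $W_\eta$ for every $\kappa\geq0$, and it maps all of $Q$ into $W_\eta$ when $\kappa$ is large. By the continuity principle, $f(t)=a+t(b-a)+iy$ belongs to $\wt{W_\eta}$. So the pseudoconvex open set $\wt{W_\eta}$ contains the tube over $V_\eta(U')\cup U$. This base is connected by Lemma~\ref{lem_chords}, since $U$ is a union of balls centred in $V_\eta(U')$. Bochner's theorem now gives \eqref{eq_half}.

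By \eqref{eq_half}, for each $\eta$ there is a compact set $X_\eta\subset W_\eta$ with $\overline{D'}\subset\wt{X_\eta}$. The same compact set lies in $W_{\eta'}$ for all $\eta'$ near $\eta$. By the compactness of the unit sphere, we may therefore assume that all the $X_\eta$ lie in $\{|y|\leq c\}$ for a single constant $c>0$. Set
\[
Z=D'+iB_{c^2}.
\]

Let $G\supset T(U)\cup Z$ be open and pseudoconvex, and let $R\geq c^2$ be the supremum of the radii $\rho$ with $D'+iB_\rho\subset G$. Suppose that $R<\infty$. If $|y|\leq c$ and $y\cdot\eta<-1$, then
\[
|y+R\eta|^2<c^2-2R+R^2<R^2 .
\]
Hence $X_\eta+iR\eta\subset G$, and so $\overline{D'}+iR\eta\subset G$, for every unit vector $\eta$. The open set $G$ then contains a neighbourhood of the compact set $\overline{D'}+i\,\partial B_R$, contrary to the definition of $R$. Therefore $G\supset T(D')$. In particular $G\supset W_\eta$, and $G\supset T(D)$ by \eqref{eq_half}.
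\end{proof}

\noindent{\em Proof of Theorem~\ref{thm_poly}.}
Every compact subset of $T(\Omega)$ lies in a set $K+i\bar B_R$, where $K\subset\Omega$ is a finite union of closed balls. We show, by induction on the number of balls, that the polynomial hull of this set lies in the right-hand side of the asserted formula. If $K$ is nonseparable, the hull lies in $T(\conv K)$ and there is nothing more to prove. Otherwise a hyperplane splits $K$ into two unions of fewer balls, and Lemma~\ref{lem_split} applies.

Conversely, let $K\subset\Omega$ be nonseparable. Choose $\delta$ so that $U=K+B_\delta\subset\Omega$, and let $D$ and $Z$ be as in Proposition~\ref{prop_bend}. The polynomial hull of $T(U)\cup Z$ is open and pseudoconvex, so it contains $T(D)$, and in particular a compact neighbourhood $Z_1$ of $\overline Z$. Hence there is a nonempty compact set $X\subset T(U)$ such that $Z_1$ lies in the polynomial hull of $X\cup\overline Z$. For any nonconstant polynomial $P$, the maximum principle gives
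\[
\max_{\overline Z}|P|<\max_{Z_1}|P|\leq\max\Big(\max_X|P|,\ \max_{\overline Z}|P|\Big).
\]
It follows that $\max_{\overline Z}|P|<\max_X|P|$. Thus $\conv K\subset Z\subset\widehat X$. Since $\widehat{T(\Omega)}$ is invariant under $i\Rn$, it contains $T(\conv K)$.
\qed

\section{Proof of Theorem~\ref{thm_rat} and of the corollaries}\label{sec_rat}

We write a positive $(1,1)$-current as $\Theta=i\sum\theta_{jk}\,dz_j\wedge d\bar z_k$, and denote its trace measure by $\|\Theta\|=\sum\theta_{jj}$. Then $|\theta_{jk}|\leq\|\Theta\|$, and $\Theta$ is closed if and only if
\begin{equation}\label{eq_closed}
\frac{\partial\theta_{jk}}{\partial z_l}=\frac{\partial\theta_{lk}}{\partial z_j}\qquad\text{for all}\ j,k,l .
\end{equation}
We need a version for currents of Oka's theorem on normal families of hypersurfaces; see Forn{\ae}ss--Sibony~\cite{FoSi95}. A short proof is included in the appendix.

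\begin{lemma}\label{lem_oka}
Let $\Theta_\nu$ be a sequence of closed positive $(1,1)$-currents on a convex open subset of $\Cn$. The set $G$ of points that have a neighbourhood $O$ with $\sup_\nu\|\Theta_\nu\|(O)<\infty$ is pseudoconvex.
\end{lemma}

Taking $\Theta_\nu=\nu\Theta$, we see in particular that the complement of the support of such a current $\Theta$ is pseudoconvex.

\medskip

\noindent{\em Proof of Theorem~\ref{thm_rat}.}
The inclusion of $h_r(T(\Omega))$ in the right-hand side follows from Lemma~\ref{lem_split}, by the same induction on the number of balls as in Theorem~\ref{thm_poly}.

For the reverse inclusion, let $K\subset\Omega$ be strongly nonseparable. In particular, $K$ is nonseparable. Let $U=K+B_\delta\subset\Omega$, $D$ and $Z$ be as in Proposition~\ref{prop_bend}. By invariance under $i\Rn$, it suffices to prove that $\conv K\subset h_r(T(U))$. Suppose that some $p\in\conv K$ is not in $h_r(T(U))$.

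Let $\mathcal C$ be the cone of closed positive $(1,1)$-currents on $T(D)$ that vanish on $T(U)$. Fix a continuous function $\chi\geq0$ with compact support in $T(D)$ and equal to $1$ on $Z$, and put $m(\Theta)=\int\chi\,d\|\Theta\|$. Lemma~\ref{lem_oka} and Proposition~\ref{prop_bend} together give the following statement.

\smallskip
\noindent$(*)$ {\em A sequence of closed positive $(1,1)$-currents on $T(D)$ has locally bounded mass on $T(D)$, provided that it has locally bounded mass on $T(U)$ and that $m$ is bounded along it.}
\smallskip

Applying $(*)$ to the multiples of a single current, we see that $m>0$ on $\mathcal C\setminus\{0\}$. It also follows from $(*)$ that the convex set $\mathcal C_1=\{\Theta\in\mathcal C:m(\Theta)=1\}$ is compact in the weak topology of measures. This set is not empty. Indeed, exhaust $T(U)$ by compact sets $X_\nu$, and choose polynomials $P_\nu$ that vanish at $p$ and have no zeros on $X_\nu$. Since $p\in Z$, a positive multiple $\Theta_\nu$ of $i\partial\bar\partial\log|P_\nu|$ satisfies $m(\Theta_\nu)=1$. By $(*)$, a subsequence converges on $T(D)$, and its limit belongs to $\mathcal C_1$.

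Next we look for an exponential element of $\mathcal C$, in the spirit of Choquet--Deny~\cite{ChDe60}. Let $\tau_y$ denote the pullback under $z\mapsto z+iy$, and let $e_1,\dots,e_n$ be the standard basis of $\Rn$. The maps
\[
\Phi_j(\Theta)=\tau_{e_j}\Theta/m(\tau_{e_j}\Theta)
\]
are continuous self-maps of $\mathcal C_1$. By the Schauder--Tychonoff theorem, $\Phi_1$ has a fixed point. So, for some $\eta_1\in\R$, the compact convex set $\{\Theta\in\mathcal C_1:\tau_{e_1}\Theta=e^{\eta_1}\Theta\}$ is not empty. It is preserved by $\Phi_2$, and we may repeat the argument. After $n$ steps we have $\Theta\in\mathcal C_1$ and $\eta\in\Rn$ such that $y\mapsto e^{-\eta\cdot y}\tau_y\Theta$ is $\mathbb Z^n$-periodic. Replacing $\Theta$ by the integral of this map over $[0,1]^n$, we obtain a nonzero $\Theta\in\mathcal C$ with $\tau_y\Theta=e^{\eta\cdot y}\Theta$ for all $y\in\Rn$.

After decreasing $\delta$ slightly and convolving in $x$ with a narrow nonnegative kernel, we may assume that $\Theta$ is smooth and still nonzero on $T(D)$. Then
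\[
\theta_{jk}=e^{\eta\cdot y}t_{jk}(x),
\]
where $t=(t_{jk})$ is a smooth positive semidefinite Hermitian matrix function on $D$, vanishing on $U$ but not identically. For $v,w\in\Rn$, write $t(v,w)=\sum t_{jk}v_jw_k$, and let $\partial_v$ be the derivative in $x$ along $v$. Equation \eqref{eq_closed} becomes
\begin{equation}\label{eq_t}
(\partial_u-i\,\eta\cdot u)\,t(v,w)=(\partial_v-i\,\eta\cdot v)\,t(u,w),\qquad u,v,w\in\Rn .
\end{equation}
We will reach a contradiction by showing that $t\equiv0$.

Suppose first that $\eta\neq0$. Let $a,b\in U$ be such that $\xi=b-a$ is orthogonal to $\eta$. The imaginary part of \eqref{eq_t}, with $u=\eta$ and $v=w=\xi$, reads
\[
-|\eta|^2\,t(\xi,\xi)=\partial_\xi\ima t(\eta,\xi).
\]
Integrate this over $[a,b]$. Since $t$ vanishes at the endpoints and $t(\xi,\xi)\geq0$, we get $t(\xi,\xi)=0$ on $[a,b]$. The same holds on small translates of $[a,b]$, and hence in a neighbourhood of this segment. There, $t(\xi,w)=0$ for all $w$ by semidefiniteness. Now \eqref{eq_t} with $u=\xi$ gives $\partial_\xi t=0$, so $t=0$ on $[a,b]$. We have shown that $\Theta$ vanishes on the tube over $V_\eta(U)$, which is connected by Lemma~\ref{lem_chords}. The complement of the support of $\Theta$ in $T(D)$ is pseudoconvex, so Bochner's theorem gives $t\equiv0$.

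Suppose now that $\eta=0$. By \eqref{eq_t}, the real symmetric matrix $S=\rea t$ satisfies $\partial_lS_{jk}=\partial_jS_{lk}$. As $D$ is convex, $S$ is the Hessian of a smooth convex function $\varphi$ on $D$. This function is affine on each of the finitely many components of $U$. Let $\ell_1,\dots,\ell_N$ be the distinct affine functions that occur. By convexity, $\ell_k\leq\varphi$ on $D$ for every $k$. On a component where $\varphi=\ell_j$, we thus have $\ell_j\geq\ell_k$, and the inequality is strict for $k\neq j$ because the component is open. Every component of $U$ meets $K$, so the power diagram of $\ell_1,\dots,\ell_N$ would split $K$ if $N\geq2$. Hence $N=1$, and $\varphi=\ell_1$ on $U$. Convexity now gives $\varphi\leq\ell_1$ on $D=\conv U$, so $\varphi=\ell_1$ on $D$. Therefore $t$ has trace zero, and again $t\equiv0$.
\qed

\begin{rmk}
Strongly nonseparable sets can be disconnected. Let $v_1,v_2,v_3\in\R^2$ be the vertices of a triangle, with indices modulo $3$, and consider the disjoint segments
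\[
I_j=\{v_{j-1}+s(v_j-v_{j-1}):\ -1\leq s\leq1-\eps\}.
\]
Their union is strongly nonseparable for small $\eps>0$. Indeed, a splitting power diagram gives affine functions $g_1,g_2,g_3$, not all zero, with $g_j\geq0$ on $I_j$, $g_j\leq0$ on $I_{j+1}$ and $\sum g_j=0$. If these existed for a sequence $\eps\to0$, then, by normalizing, they would exist for $\eps=0$. In that case $v_j$ belongs to $I_j$ and is an interior point of $I_{j+1}$, so $g_j$ vanishes on $I_{j+1}$. This is impossible, because nonzero affine functions vanishing on the three sides of a triangle are linearly independent.
\end{rmk}

\noindent{\em Proof of Corollary~\ref{cor_runge}.}
We treat the two parts together; the words in brackets refer to part (2). We show that the approximation property and the splitting property are both equivalent to the following one.

\smallskip
\noindent$(**)$ {\em Every [strongly] nonseparable compact subset of $\Omega$ lies in a single member of the family.}
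\smallskip

If $(**)$ holds, then $T(\Omega)$ equals its polynomial [rational] hull by Theorem~\ref{thm_poly} [Theorem~\ref{thm_rat}], and approximation follows from the Oka--Weil theorem. Suppose instead that a [strongly] nonseparable set $K\subset\Omega$ meets two members $\Omega_1$ and $\Omega_2$. By the same theorems, $\conv K$ lies in the polynomial [rational] hull of a compact set $X$ with $K\subset X\subset T(\Omega)$. Let $f$ be a polynomial [a rational function with no poles on $X$] that is close on $X$ to the characteristic function of $T(\Omega_1)$. Then $|f^2-f|<1/4$ on $X$, hence on $\conv K$, and so $\rea f\neq1/2$ on $\conv K$. But $\conv K$ is connected, and $f$ takes values near $0$ and near $1$ on it. So no such $f$ exists, and approximation fails.

A compact subset of $\Omega$ meets only finitely many members, and a diagram that splits their union splits the compact set. Thus the splitting property implies $(**)$. Conversely, assume $(**)$, and take members $\Omega_1,\dots,\Omega_N$ with $N\geq2$. Exhaust each $\Omega_j$ by nonempty compact convex sets $K_j^\nu$. For every $\nu$, the set $\bigcup_jK_j^\nu$ is split by the diagram of some functions $\ell_1^\nu,\dots,\ell_m^\nu$, with $m=2$ in part (1). Discard the functions whose cells are not met. Passing to a subsequence, we may assume that $m$, and the index $k(j)$ of the cell containing $K_j^\nu$, do not depend on $\nu$. We may also normalize so that $\ell_1^\nu=0$ and the largest coefficient of the $\ell_k^\nu$ has modulus one. A further subsequence converges to affine functions $\ell_1,\dots,\ell_m$, not all equal, with $\ell_{k(j)}\geq\ell_k$ on $\Omega_j$ for all $k$. As $\Omega_j$ is open, the inequality is strict unless the two functions coincide. After removing repetitions, we have a diagram that splits $\Omega_1\cup\dots\cup\Omega_N$.
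\qed

\medskip

\noindent{\em Proof of Corollary~\ref{cor_ell}.}
Finitely many disjoint balls with centres $a_j$ and radii $r_j$ lie in distinct cells of the power diagram of the functions $2a_j\cdot x-|a_j|^2+r_j^2$. Hence the union of the ellipsoids is rationally convex by Lemma~\ref{lem_split}.

Choose $\rho<1$ with $2\rho>\sqrt3s/2$, and let $K=\bigcup_j(a_j+\bar B_\rho)$. Each of these disks meets the convex hull of the other two, so $K$ is nonseparable. By Theorem~\ref{thm_poly}, the centre of the triangle lies in the polynomial hull of a compact subset of $\bigcup_jT(a_j+B_1)$. For large $R$, this compact set lies in the union of the ellipsoids. The centre does not, since its distance from each $a_j$ is $s/\sqrt3>1$.
\qed

\section{Appendix: Proof of Lemma~\ref{lem_oka}}\label{sec_app}

We may assume that $n\geq2$. Let
\[
\Sigma=(\overline\D\times\{0\})\cup(\partial\D\times\overline\D^{\,n-1}).
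\]
We use the characterization of pseudoconvexity by Hartogs figures (see \cite[Chapter~II]{FrGr02}). {\em An open set $G\subset\Cn$ is pseudoconvex if $\Psi(\D^n)\subset G$ for every injective holomorphic map $\Psi$ from a neighbourhood of $\overline\D^{\,n}$ to $\Cn$ with $\Psi(\Sigma)\subset G$.}

Let $\Psi$ be such a map. By the maximum principle, $\Psi(\overline\D^{\,n})$ lies in the convex set on which the currents are defined. Local boundedness of mass is invariant under biholomorphic maps. So, after pulling back, we may assume that the currents are defined near $\overline\D^{\,n}$ and have uniformly bounded mass in a neighbourhood of $\Sigma$.

Write $z=(z_1,z')$, and fix a small $\eps>0$. Let $\psi(z_1)\geq0$ be a test function supported in $\{|z_1|<1+\eps\}$ and equal to $1$ on $\overline\D$. Let $\chi(z')\geq0$ be a test function supported in $\{|z'|<\eps\}$ with $\chi(0)>0$. For $w=(w_2,\dots,w_n)\in\overline\D^{\,n-1}$, put
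\[
\mu_\nu(w)=\big\langle\theta^\nu_{11},\ \psi(z_1)\chi(z'-w)\big\rangle,
\]
where the $\theta_{jk}^\nu$ are the coefficients of $\Theta_\nu$. The functions $\mu_\nu$ are smooth and real, and the numbers $\mu_\nu(0)$ are bounded. By \eqref{eq_closed},
\[
\frac{\partial\mu_\nu}{\partial w_l}
=\Big\langle\frac{\partial\theta^\nu_{11}}{\partial z_l},\ \psi(z_1)\chi(z'-w)\Big\rangle
=-\Big\langle\theta^\nu_{l1},\ \frac{\partial\psi}{\partial z_1}(z_1)\,\chi(z'-w)\Big\rangle .
\]
The last test function is supported near $\partial\D\times\overline\D^{\,n-1}$, so these derivatives are bounded independently of $\nu$ and $w$. Hence the $\mu_\nu$ are uniformly bounded, and the positive measures $\theta_{11}^\nu$ have bounded mass near each point $z\in\D^n$.

Fix such a point $z$. The same argument applies after any linear change of coordinates close enough to the identity. It shows that, for each $v\in\Cn$ close to $(1,0,\dots,0)$, the measures $\sum\theta_{jk}^\nu v_j\bar v_k$ have bounded mass near $z$. Their sum over $n$ linearly independent vectors $v$ dominates a fixed positive multiple of $\|\Theta_\nu\|$. Therefore $z\in G$, as required.
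\qed

\end{document}
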